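# Sharp Conditions for High Dimensional Inference in Partially Linear Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study inference on one coefficient $\beta_{0j}$ in the model $Y_i=X_i\beta_0+g_0(Z_i)+\varepsilon_i$ with $p\ge n$ linear covariates. Let $s$ be the smaller of two sparsity levels: that of $\beta_0$, and that of the $j$th row of the inverse covariance of $X_i-\mathbb E(X_i|Z_i)$. Let $r_n$ be the critical radius for estimating the conditional expectations given $Z_i$. We construct an estimator with error of order $n^{-1/2}+s\log p/n+\sqrt s\,r_n^2$, which is asymptotically normal once the last two terms are $o(n^{-1/2})$. For $s\le p^\nu$ with $\nu<1/2$, we prove that neither the rate nor this condition can be improved in the worst case over function classes. The design need only be sub-Gaussian. One of the two vectors may be completely dense, and the procedure is not told which.

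## 1 Introduction

The partially linear regression

$$Y_i=X_i\beta_0+g_0(Z_i)+\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$

lets a row vector $X_i\in\mathbb R^p$ enter linearly and leaves the effect of $Z_i$ unspecified. The observations are i.i.d., $p\ge n$, and we want a confidence interval for $\beta_{0j}$. Put $\tilde X_i=X_i-\mathbb E(X_i|Z_i)$, $\Sigma=\mathbb E(\tilde X_i^T\tilde X_i)$ and $\Theta=\Sigma^{-1}$, and let $\theta=\Theta e_j$. Write $s_0$ and $s_j$ for the sparsity of $\beta_0$ and $\theta$.

Zhu, Yu and Cheng (2017), henceforth ZYC, proved asymptotic normality of a debiased Lasso in this model when $\mathbb E(Y_i|Z_i)$ and all $\mathbb E(X_{ik}|Z_i)$ lie in a class with critical radius $r_n$. Their Theorem 1 requires, among other conditions,

$$s_0s_j^2\log p/\sqrt n\to0\qquad\text{and}\qquad \sqrt n\,s_0s_jr_n^2\to0.$$

We show that the quantity that governs the problem is

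$$\rho_n=\frac{s\log p}{n}+\sqrt s\,r_n^2,\qquad s=s_0\wedge s_j.\tag{2}$$

The minimax error is $n^{-1/2}+\rho_n$, and normal inference at the parametric rate is possible exactly when $\sqrt n\rho_n\to0$. Theorems 1 and 2 give the precise statements.

The minimum $s_0\wedge s_j$ is known from Gaussian linear models. Javanmard and Montanari (2018) and Bellec and Zhang (2022) obtain it when both vectors can be estimated consistently. Bradic, Fan and Zhu (2022) allow dense $\beta_0$ when $\theta$ is sparse, again for Gaussian designs. Cai and Guo (2017) prove a lower bound of order $s_0\log p/n$. Bradic, Chernozhukov, Newey and Zhu (2025) allow non-Gaussian covariates when both nuisance functions have sparse approximations with polynomially decaying errors.

For general nuisance classes, double machine learning (Chernozhukov et al., 2018) leaves a product of two estimation errors. Gu, Yin, Cai and Fan (2026) replace it by the squared complexity of the outcome model. Gu (2026) and Hu and Simchi-Levi (2026) determine the optimal rate when a model for the full conditional mean $\mathbb E(X_{ij}|X_{i,-j},Z_i)$ is also available. Sparsity of $\theta$ does not supply such a model, since it restricts only a linear projection. When that conditional mean cannot be approximated, their rate depends on the outcome model alone, however small $s_j$ is. To our knowledge, the rate with $s_0\wedge s_j$ for arbitrary sub-Gaussian designs is new even in the linear model, and so is the identification of $\sqrt s\,r_n^2$ as the sharp nonparametric cost.

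Our starting point is the usual bias of a debiased estimator,

$$|(\hat\theta-\theta)^T\Sigma(\hat\beta-\beta_0)|\le\min\left\{\|\hat\beta-\beta_0\|_1\|\Sigma(\hat\theta-\theta)\|_\infty,\ \|\hat\theta-\theta\|_1\|\Sigma(\hat\beta-\beta_0)\|_\infty\right\}.\tag{3}$$

We construct estimates that retain the $l_1$ rate of the Lasso and whose *population* scores $\Sigma(\hat\beta-\beta_0)$ and $\Sigma(\hat\theta-\theta)$ are of order $\sqrt{\log p/n}+r_n^2$ in sup norm, with no sparsity at all. Both sides of the minimum in (3) then become available at once.

Section 2 defines the estimator, Section 3 states and discusses the results, and Section 4 proves them.

**Notation.** Let $W_i=(Y_i,X_i)$, with coordinates $0,\dots,p$. Put $f_k(Z_i)=\mathbb E(W_{ik}|Z_i)$, $f=(f_0,\dots,f_p)$ and $\tilde W_i=(\tilde Y_i,\tilde X_i)=W_i-f(Z_i)$. We define $\beta_0=\Theta\,\mathbb E(\tilde X_i^T\tilde Y_i)$ and $\varepsilon_i=\tilde Y_i-\tilde X_i\beta_0$. These agree with (1) when that model holds.

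The average over an index set $I$ is $\mathbb P_I$, and $\|a\|_{I,q}=(\mathbb P_I|a|^q)^{1/q}$. Coordinatewise soft thresholding is denoted by $S_\tau$, so $\|S_\tau(x)\|_2$ is the Euclidean distance from $x$ to $[-\tau,\tau]^p$. We write $\|\xi\|_{\psi_2}=\inf\{K:\mathbb Ee^{\xi^2/K^2}\le2\}$ and $\lambda=\sqrt{\log p/n}$.

Throughout, $n\le p\le e^n$, $n$ is even and large, and function classes are pointwise measurable. Constants $C$ depend only on the constant $\kappa$ of Assumption 1. Limits hold along every sequence of laws satisfying the stated assumptions.

## 2 Main methodology

Set aside half of the sample, $I_*$, for evaluation. Divide the other half into two sets $I_0$ and $I_*'$ of size $\lfloor n/8\rfloor$ and a reserve of size at least $n/4$. The procedure uses $\kappa$ and a tuning level $\bar\lambda\ge\lambda$.

**Estimators for the conditional expectations**

From $I_0$ we compute estimates $\hat f_0,\dots,\hat f_p$ and a class $\mathcal V$ meant to contain their errors (see Assumption 2). Put $\hat W_i=(\hat Y_i,\hat X_i)=W_i-\hat f(Z_i)$.

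For a vector $w\in\mathbb R^{p+1}$ we need a better substitute for $f(Z_i)w$ than $\hat f(Z_i)w$. Given disjoint sets $I$ and $I'$, define for $\mu\in\mathbb R^I$

$$D(\mu)=\sup_{v\in\mathcal V}\big|\mathbb P_I[v(Z)\mu]-\mathbb P_{I'}[v(Z)Ww]\big|,$$

and let

$$\hat\mu(w)=\arg\min\left\{\|\mu-\hat f(Z)w\|_{I,2}^2+4\|w\|_1D(\mu)\ :\ \|\mu\|_{I,8}\le2\kappa\|w\|_2\right\}.\tag{4}$$

We set $\hat\mu(w)=0$ if the objective is infinite on the whole constraint set. The vector $\hat\mu(w)$ depends on the observations in $I$ only through their $Z_i$. Program (4) is a variant of the cross-sample calibration of Gu (2026), and is related to the balancing weights of Hirshberg and Wager (2021).

**Estimators for the population score**

Let $\Gamma(w)=\mathbb E(\tilde X_i^T\tilde W_iw)$. A *query of order $t$* draws two unused blocks $I,I'$ of size $n_t=\lfloor n/(80t^2)\rfloor$ from the reserve and returns

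$$\hat\Gamma_t(w)=\mathbb P_I\big[\hat X^T\{Ww-\hat\mu(w)\}\big].$$

Put $\lambda_t=At^4\bar\lambda$, where $A=A(\kappa)$ is the constant in Lemma A2.

For a target $x^*\in\{\beta_0,\theta\}$, the score $G(x)=\Sigma(x^*-x)$ equals $\Gamma((1,-x))$ or $e_j+\Gamma((0,-x))$, respectively. Replacing $\Gamma$ by a query of order $t$ defines $\hat G_t(x)$.

**Estimators for $\beta_0$ and $\theta$**

Let $\eta=\kappa^{-2}$ and $T=\lceil\kappa^4\log n\rceil$. For each target, run two stages.

*Stage 1.* Start from $x=0$. For $t=T,T-1,\dots,1$, update

$$x\leftarrow S_{2\eta\lambda_t(1+\|x\|_2)}\big(x+\eta\hat G_t(x)\big).\tag{5}$$

Call the result $x_0$.

*Stage 2.* With a new query, set $H_0=\hat G_1(x_0)$ and $\tau_0=2\lambda_1(1+\|x_0\|_2)$. For $t=1,\dots,T$, set

$$\begin{aligned}
\delta_t&=\eta S_{\tau_{t-1}}(H_{t-1}),& x_t&=x_{t-1}+\delta_t,\\
H_t&=H_{t-1}-\hat\Gamma_t((0,\delta_t)),&\tau_t&=\tau_{t-1}+2\lambda_t\|\delta_t\|_2.
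\end{aligned}\tag{6}$$

The outputs $x_T$ are $\hat\beta$ and $\hat\theta$. All queries together use $4n_1+8\sum_tn_t\le n/4$ observations.

Stage 1 is iterative soft thresholding (Daubechies, Defrise and De Mol, 2004). Stage 2 applies fresh data only to the increments, as do the golfing scheme of Gross (2011) and the recursive gradients of Nguyen et al. (2017). Raising the threshold absorbs each new error. The increments then shrink geometrically, which pays for the shrinking blocks.

**The debiased estimator**

Consider the vectors $(1,-\hat\beta)$ and $(0,\hat\theta)$. Let $u$ be the one with the smaller $l_1$ norm and $w$ the other. Using (4) with $(I,I')=(I_*,I_*')$, define

$$\hat b_j=\hat\beta_j+\mathbb P_{I_*}\big[(\hat Wu)\{Ww-\hat\mu(w)\}\big].\tag{7}$$

Let $\hat\sigma_j^2$ be the empirical variance over $I_*$ of $\{W_iu-\hat\mu_i(u)\}\{W_iw-\hat\mu_i(w)\}$. Finally, let $\bar b_j$ be the average of (7) and the estimator obtained by exchanging the two halves.

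## 3 Theoretical results

We measure sparsity by the capped $l_1$ index of Zhang and Zhang (2014),

$$s(x)=1\vee\sum_k\big(1\wedge|x_k|/\lambda\big),\qquad s_0=s(\beta_0),\quad s_j=s(\theta).$$

For every set $J$ we have $s(x)\le1\vee(|J|+\|x_{J^c}\|_1/\lambda)$, so exact and approximate sparsity are treated together.

The complexity of a class $\mathcal V$ is

$$\mathcal G_n(\mathcal V)=\sup_\xi\ \mathbb E\sup_{v\in\mathcal V}\Big|\frac1n\sum_{i=1}^n\xi_iv(Z_i)\Big|.$$

The outer supremum is over multipliers such that the pairs $(\xi_i,Z_i)$ are i.i.d., $\mathbb E(\xi_i|Z_i)=0$ and $\|\xi_i\|_{\psi_2}\le1$. This is a population version of the multiplier complexity in ZYC.

### 3.1 The upper bound

**Assumption 1.** For a constant $\kappa\ge2$:

(i) $\|W_iw\|_{\psi_2}\le\kappa\|w\|_2$ for all $w\in\mathbb R^{p+1}$;

(ii) $\mathbb E(e^{a\tilde W_{ik}}|Z_i)\le e^{\kappa^2a^2/2}$ for all $a\in\mathbb R$ and $0\le k\le p$;

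(iii) the smallest eigenvalue of $\Sigma$ is at least $\kappa^{-2}$.

**Remark.** ZYC state sub-Gaussianity coordinatewise and bound the covariances of $\tilde X_i$ and $\mathbb E(X_i|Z_i)$. Their Lemmas A4 and A5 use the vector and conditional forms for the residuals. We assume those forms explicitly, the vector form for all of $W_i$. Assumption 1 implies $\Sigma\preceq\kappa^2I_p$ and $\|\beta_0\|_2\vee\|\theta\|_2\le\kappa^4$.

**Assumption 2.** With probability at least $1-\alpha_n$, $f_k-\hat f_k\in\mathcal V$ for all $0\le k\le p$, and $\mathcal G_n(\mathcal V)\le r_n^2$.

For least squares over a bounded class, $r_n$ is the critical radius, as the next result shows.

**Proposition 1.** *Let Assumption 1 hold. Suppose $f_0,\dots,f_p\in\mathcal F$, where $\mathcal F$ is uniformly bounded by $\kappa$ and $\bar{\mathcal F}=\mathcal F-\mathcal F$ is star-shaped. Put $\mathcal B(t)=\{v\in\bar{\mathcal F}:\mathbb Ev(Z_i)^2\le t^2\}$, and let $\bar r\ge\lambda$ satisfy $\mathcal G_n(\mathcal B(\bar r))\le\bar r^2$. Take $\hat f_k$ to be least squares fits over $\mathcal F$ on $I_0$, and take $\mathcal V=\{v\in\bar{\mathcal F}:\|v\|_{I_0,2}\le C\bar r\}$ with $C$ large enough. Then Assumption 2 holds with $r_n=C'\bar r$ and $\alpha_n\to0$.*

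**Theorem 1.** *Let Assumptions 1 and 2 hold, and define $\rho_n$ by (2).*

*(i) Suppose $\rho_n\le1$. For any $K\ge1$, the choice $\bar\lambda=\lambda\vee Kr_n^2$ gives*

$$\mathbb P\left\{|\hat b_j-\beta_{0j}|>CK^2\big(n^{-1/2}+\rho_n\big)\right\}\le\alpha_n+\frac CK+\frac{C\log^3n}{n}.$$

*(ii) Suppose $\mathbb E(\varepsilon_i|X_i,Z_i)=0$, $\mathbb E(\varepsilon_i^2|X_i,Z_i)\ge\kappa^{-2}$, $\alpha_n\to0$ and $\sqrt n\rho_n\to0$. With $\bar\lambda=\lambda$, we have $\hat\sigma_j=O_p(1)$ and*

$$\frac{\sqrt{n/2}\,(\hat b_j-\beta_{0j})}{\hat\sigma_j}\xrightarrow{D}\mathcal N(0,1).$$

*(iii) If, in addition to the conditions of (ii), $(s_0\vee s_j)\log p/n\to0$, then*

$$\sqrt n(\bar b_j-\beta_{0j})=\frac1{\sqrt n}\sum_{i=1}^n\tilde X_i\theta\,\varepsilon_i+o_p(1),\qquad\frac{\sqrt n(\bar b_j-\beta_{0j})}{\hat\sigma_j}\xrightarrow{D}\mathcal N(0,1).$$

*When $\mathbb E(\varepsilon_i^2|X_i,Z_i)=1$, we also have $\hat\sigma_j^2=\Theta_{jj}+o_p(1)$.*

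Part (iii) gives the expansion and the variance of ZYC's Theorem 1. Parts (i) and (ii) put no sparsity restriction on the denser vector, and part (i) does not need model (1) to be correct.

### 3.2 The lower bound

**Theorem 2.** *Fix $0<\nu<1/2$. Let $s$ be an integer with $4\le s\le p^\nu$, let $r_n\ge0$ be arbitrary, and put $\rho_n=s\log p/n+\sqrt s\,r_n^2$. There are a law for $Z_i$ and a convex symmetric class $\mathcal F$ with $\mathcal G_n(\mathcal F)\le r_n^2$ for which the following holds.*

*Let $\mathcal P_n$ consist of the Gaussian laws of $(Y_i,X_i,Z_i)$, with this law for $Z_i$, such that:*

- *(1) holds with $\varepsilon_i\sim\mathcal N(0,1)$ independent of $(X_i,Z_i)$;*
- *Assumption 1 holds with a sufficiently large absolute constant $\kappa$;*
- *$f_0,\dots,f_p\in\mathcal F$;*
- *$\beta_0$ and $\theta$ each have at most $s$ nonzero entries.*

*(i) For some $c=c(\nu)>0$,*

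$$\liminf_{n\to\infty}\ \inf_{\hat b}\ \sup_{P\in\mathcal P_n}P\left\{|\hat b-\beta_{0j}|\ge c\big[1\wedge(n^{-1/2}+\rho_n)\big]\right\}\ge\frac13.$$

*(ii) Suppose statistics $\hat b$ and $\hat\sigma>0$ satisfy $\hat\sigma=O_p(1)$ and $\sqrt n(\hat b-\beta_{0j})/\hat\sigma\xrightarrow{D}\mathcal N(0,1)$ along every sequence $P_n\in\mathcal P_n$. Then $\sqrt n\rho_n\to0$.*

On $\mathcal P_n$, Assumption 2 holds with $\hat f=0$ and $\mathcal V=\mathcal F$, so the two theorems match. The critical radius of $\mathcal F$ is at most of order $r_n$.

### 3.3 Theoretical implication of Theorems 1 and 2

The term $\sqrt s\,r_n^2$ arises because a vector with bounded $l_2$ norm and $s$ nonzero entries can have $l_1$ norm of order $\sqrt s$. Program (4) ensures that the nonparametric errors are multiplied by only the smaller of the two $l_1$ norms. In the lower bound, one hidden function of $Z_i$ is spread over order $s$ covariates, and this shows that the remaining factor is unavoidable.

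The extra condition in Theorem 1(iii) cannot simply be dropped. Take $X_i\sim\mathcal N(0,I_p)$ and $\varepsilon_i\sim\mathcal N(0,1)$, with no $Z_i$, and draw the coefficients other than $\beta_{0j}$ independently from $\mathcal N(0,1/(p-1))$. Given $X$, the covariance of $Y$ is $I_n+X_{-j}X_{-j}^T/(p-1)$. Its squared Frobenius distance from $2I_n$ is $O_p(n^2/p)$. For $p\gg n^2$ the experiment is therefore asymptotically a one-parameter regression with noise variance 2, although $\Theta_{jj}=1$.

Our results have three limits.

- The lower bound assumes $s\le p^\nu$. If $p\ge n^{1+\delta}$ for a fixed $\delta>0$, this does not restrict the necessity statement: apply it with $s\wedge\lfloor p^{1/(2+\delta)}\rfloor$. For $p=n^{1+o(1)}$ we do not determine the logarithmic factor in the threshold.
- Optimality in $r_n$ is in the worst case over classes. A particular class may permit a better rate.
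- We treat a single coefficient, and do not extend ZYC's simultaneous tests.

### 3.4 Practical implication of Theorem 1

**Example 1: the linear model.** Suppose $W_i$ is centered and $Z_i$ is absent. Then $\hat f=0$, $\mathcal V=\{0\}$ and $\hat\mu=0$, and the procedure takes $O(np)$ operations. Its error is $n^{-1/2}+(s_0\wedge s_j)\log p/n$.

For instance, let $X_{i2},\dots,X_{ip}$ be independent signs. Let $X_{i1}$ be the product of an unknown subset of at least two of them, plus independent standard normal noise. Then $s_1=1$, although the conditional mean of $X_{i1}$ is orthogonal to all linear functions of the other covariates. If $\log p=o(\sqrt n)$, Theorem 1(ii) gives intervals of length $O_p(n^{-1/2})$ for every $\beta_0$ of bounded norm.

**Example 2: Sobolev balls.** Let $Z_i$ have a density on $[0,1]$ bounded above and below, and let $\mathcal F$ be a periodic Sobolev ball of order $m>1/2$. Cauchy–Schwarz in the trigonometric basis gives $\mathcal G_n(\mathcal B(t))^2\lesssim n^{-1}\sum_l(t^2\wedge l^{-2m})$. Hence we may take $r_n^2\asymp n^{-2m/(2m+1)}\vee\lambda^2$. For $m\ge3/2$, the condition $\sqrt n\rho_n\to0$ reduces to $(s_0\wedge s_j)\log p=o(\sqrt n)$, as in the linear model.

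**Example 3: sparse dictionaries.** Let each $f_k$ combine at most $k_0$ of $d$ uniformly bounded functions. Suppose the Lasso fits on $I_0$ satisfy their usual $l_1$ error bound, of order $k_0\sqrt{\log(dp)/n}$, simultaneously in $k$. Taking $\mathcal V$ to be the corresponding $l_1$ ball gives $r_n^2\lesssim k_0\log(dp)/n$. It then suffices that $s\log p+\sqrt s\,k_0\log(dp)=o(\sqrt n)$.

## 4 Proofs

In the proof of Theorem 1 and in Lemmas A1–A3, we condition on $I_0$ and work on the event in Assumption 2. Write $\Delta=f-\hat f$.

**Proof of Theorem 1**

The proof uses Lemmas A1 and A3 below. In both choices of $\bar\lambda$ we have $r_n^2\le\bar\lambda$ for large $n$. Condition also on the reserve, and suppose that Lemma A3 holds for both targets. This fails with probability at most $C(r_n^2/\bar\lambda+\log^3n/n)$. The vectors $u$ and $w$ are now fixed and have bounded $l_2$ norms.

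At most $s(x)$ entries of a vector $x$ exceed $\lambda$ in absolute value, and the others have $l_1$ norm at most $s(x)\lambda$. Thus $\|x\|_1\le\sqrt{s(x)}\|x\|_2+s(x)\lambda$. By Lemma A3 and the choice of $u$,

$$\|u\|_1\le C(\sqrt s+s\bar\lambda).\tag{8}$$

Put $\phi_i=(\tilde W_iu)(\tilde W_iw)$ and $d(w)=f(Z)w-\hat\mu(w)$. Then $\mathbb E\phi_i=\hat\theta^T\Sigma(\beta_0-\hat\beta)$, while $\hat\beta_j-\beta_{0j}=\theta^T\Sigma(\hat\beta-\beta_0)$. Therefore

$$\hat b_j-\beta_{0j}=(\mathbb P_{I_*}-\mathbb E)\phi+E_1+E_2-E_3,\tag{9}$$

where

$$E_1=\mathbb P_{I_*}[(\tilde Wu)\,d(w)],\qquad E_2=\mathbb P_{I_*}\big[(\Delta(Z)u)\{Ww-\hat\mu(w)\}\big],\qquad E_3=(\hat\theta-\theta)^T\Sigma(\hat\beta-\beta_0).$$

By (3) and Lemma A3, $|E_3|\le Cs\bar\lambda^2$. On the event of Lemma A1, $|E_2|\le\|u\|_1Q$ with $\mathbb EQ\le Cr_n^2$.

For $E_1$, condition further on $I_*'$ and on $(Z_i)_{i\in I_*}$. This fixes $d(w)$, and the $\tilde W_iu$ remain independent and centered. With $\varsigma^2(Z_i)=\mathbb E\{(\tilde W_iu)^2|Z_i\}$, the conditional second moment of $E_1$ is at most

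$$\frac2n\,\|d(w)\|_{I_*,4}^2\,(\mathbb P_{I_*}\varsigma^4)^{1/2}.\tag{10}$$

Here $\mathbb E\varsigma^4\le C$, and $\|d(w)\|_{I_*,4}\le C$ on the event of Lemma A1.

*Part (i).* By Chebyshev's and Markov's inequalities, outside an event of probability $C/K+C/n$ the first two terms of (9) are at most $C\sqrt{K/n}$, and $Q\le Kr_n^2$. Using (8) and $Kr_n^2\le\bar\lambda$,

$$|E_2|+|E_3|\le C(K\sqrt s\,r_n^2+s\bar\lambda^2).$$

Since $\rho_n\le1$, we have $s\bar\lambda^2\le s\lambda^2+K^2(\sqrt s\,r_n^2)^2\le K^2\rho_n$. This proves (i).

*Part (ii).* Now $\lambda\to0$, $r_n^2/\lambda\to0$ and $E_2,E_3=O_p(\rho_n)$. Lemma A3 gives $\|u\|_1\vee\|w\|_1\le C/\lambda$. Lemma A1 then gives

$$\|d(u)\|_{I_*,2}^2+\|d(w)\|_{I_*,2}^2=O_p(r_n^2/\lambda)=o_p(1).$$

The corresponding 8-norms are bounded, so the 4-norms are $o_p(1)$ by interpolation. By (10), $E_1=o_p(n^{-1/2})$.

We have $\phi_i=\tilde X_i\hat\theta\,\{\varepsilon_i+\tilde X_i(\beta_0-\hat\beta)\}$, and its fourth moment is bounded. Conditioning on $(X_i,Z_i)$ shows that

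$$\operatorname{Var}\phi_i\ge\kappa^{-2}\hat\theta^T\Sigma\hat\theta\ge\kappa^{-4}(e_j^T\Sigma\hat\theta)^2\ge\kappa^{-4}(1-C\lambda)^2.$$

The Berry–Esseen theorem therefore applies to the first term of (9).

The variables defining $\hat\sigma_j^2$ are $\{\tilde W_iu+d_i(u)\}\{\tilde W_iw+d_i(w)\}$. By Cauchy–Schwarz and the 4-norm bounds, they differ from $\phi_i$ by $o_p(1)$ in $\|\cdot\|_{I_*,2}$. Hence $\hat\sigma_j^2-\operatorname{Var}\phi_i=o_p(1)$, which proves (ii).

*Part (iii).* Lemma A3 now gives $\|\hat\beta-\beta_0\|_2+\|\hat\theta-\theta\|_2\to0$. Thus $\phi_i-\tilde X_i\theta\varepsilon_i\to0$ in mean square, and (9) becomes

$$\hat b_j-\beta_{0j}=\mathbb P_{I_*}[\tilde X\theta\varepsilon]+o_p(n^{-1/2}).$$

Average this over the two halves and apply the central limit theorem. The variance $\mathbb E(\tilde X_i\theta\varepsilon_i)^2$ is consistently estimated by $\hat\sigma_j^2$, and it equals $\Theta_{jj}$ when the conditional noise variance is one. $\square$

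**Lemma A1.** *Fix $w$, and let $I,I'$ be disjoint, disjoint from $I_0$, and of size at least $N$. Put $d=f(Z)w-\hat\mu(w)$ on $I$. There is a random variable $Q\ge0$ with $\mathbb EQ\le C(n/N)r_n^2\|w\|_2$ such that, on an event determined by $(Z_i)_{i\in I}$ and of probability at least $1-C/N$,*

$$\sup_{v\in\mathcal V}\big|\mathbb P_I[v(Z)\{Ww-\hat\mu(w)\}]\big|\le Q,\qquad\|d\|_{I,2}^2\le\|w\|_1Q,\qquad\|d\|_{I,8}\le4\kappa\|w\|_2.$$

**Proof.** Assume $w\ne0$, and write $\mu^*=f(Z)w$ and $\hat\mu=\hat\mu(w)$. Jensen's inequality gives $\|\mu_i^*\|_{\psi_2}\le\kappa\|w\|_2$, so $\mathbb E|\mu_i^*|^8\le24\kappa^8\|w\|_2^8$. By Chebyshev's inequality, $\mu^*$ is feasible in (4) with probability at least $1-C/N$. On this event the last claim holds.

Define

$$Q=6D(\mu^*)+\sup_{v\in\mathcal V}|\mathbb P_I[v(Z)\tilde Ww]|.$$

Since $\mathbb E[v(Z_i)W_iw]=\mathbb E[v(Z_i)\mu_i^*]$, the quantity $D(\mu^*)$ is at most the sum of two suprema of centered empirical processes. Symmetrize these. Each of the three resulting multipliers is centered given $Z_i$ and has $\psi_2$ norm at most $2\kappa\|w\|_2$. Moreover, $N\mathcal G_N(\mathcal V)$ is nondecreasing in $N$ by Jensen's inequality. This gives the bound on $\mathbb EQ$.

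Compare the objective of (4) at $\hat\mu$ and at $\mu^*$. Since $\mu^*-\hat f(Z)w=\Delta(Z)w$, we obtain

$$\|d\|_{I,2}^2+4\|w\|_1D(\hat\mu)\le2\,\mathbb P_I[(\Delta(Z)w)\,d]+4\|w\|_1D(\mu^*).$$

Every $\Delta_k$ lies in $\mathcal V$, and $\sup_{v\in\mathcal V}|\mathbb P_I[v(Z)d]|\le D(\mu^*)+D(\hat\mu)$. Hence

$$\|d\|_{I,2}^2+2\|w\|_1D(\hat\mu)\le6\|w\|_1D(\mu^*).$$

This proves the second claim. It also gives $\sup_v|\mathbb P_I[v(Z)d]|\le4D(\mu^*)$, and the first claim follows from $Ww-\hat\mu=\tilde Ww+d$. $\square$

**Lemma A2.** *There is a constant $A=A(\kappa)\ge1$ such that, for every fixed $w$ and $t\le T$,*

$$\mathbb P\left\{\|\hat\Gamma_t(w)-\Gamma(w)\|_\infty>At^4\bar\lambda\|w\|_2\right\}\le C\left(\frac{t^2}n+\frac{r_n^2}{t^2\bar\lambda}\right).$$

**Proof.** By homogeneity, take $\|w\|_2=1$. The $k$th coordinate of the error is

$$(\mathbb P_I-\mathbb E)[\tilde X_kWw]-\mathbb P_I[\tilde X_k\hat\mu(w)]+\mathbb P_I[\Delta_k(Z)\{Ww-\hat\mu(w)\}].$$

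The first term is an average of centered sub-exponential variables. By Bernstein's inequality it is at most $Ct^2\lambda$ for all $k$, with probability at least $1-2/p$.

For the second term, condition on $I'$ and $(Z_i)_{i\in I}$. Then $\hat\mu(w)$ is fixed and $\|\hat\mu(w)\|_{I,2}\le2\kappa$. Assumption 1(ii) bounds this term by $Ct\lambda$ for all $k$, with probability at least $1-2/p$.

By Lemma A1, outside an event of probability $Ct^2/n$ the third term is at most $Q$ for all $k$, where $\mathbb EQ\le Ct^2r_n^2$. Apply Markov's inequality at level $t^4\bar\lambda$, and recall that $p\ge n$. $\square$

**Lemma A3.** *Let $x^*\in\{\beta_0,\theta\}$ and $s_*=s(x^*)$. With probability at least $1-C(r_n^2/\bar\lambda+\log^3n/n)$,*

$$\begin{aligned}
\|\Sigma(x_T-x^*)\|_\infty&\le C\bar\lambda,&\|x_T-x^*\|_2&\le C(1\wedge\sqrt{s_*}\,\bar\lambda),\\
\|x_T-x^*\|_1&\le Cs_*\bar\lambda,&\|x_T\|_1&\le C/\bar\lambda.
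\end{aligned}$$

**Proof.** Every query uses fresh blocks, so Lemma A2 applies to it conditionally on the past. There are at most three queries of each order, and their failure probabilities sum to the stated bound. Suppose that none fails. The rest of the proof is deterministic. Put $q=1-\kappa^{-4}$, so that $\|I_p-\eta\Sigma\|_{\rm op}\le q$ and $q^T\le1/n\le\bar\lambda$.

*Stage 1.* Consider the step of order $t$, from $x$ to $x^+$. Put $y=x+\eta G(x)$ and $a=\eta\lambda_t(1+\|x\|_2)$. Then $x^+=S_{2a}(y+\zeta)$ with $\|\zeta\|_\infty\le a$. Consequently:

- $x_k^+$ lies between $0$ and $y_k$;
- $|x_k^+-y_k|\le3a$;
- $x_k^+=0$ whenever $|y_k|\le a$.

The first property gives $\|x^+\|_2\le\|y\|_2\le q\|x\|_2+\|x^*\|_2$. All iterates are therefore bounded by $\kappa^8$, and $a\asymp t^4\bar\lambda$.

The first two properties give $|x_k^+-x_k^*|\le|y_k-x_k^*|+|x_k^*|\wedge3a$. Also, $y-x^*=(I_p-\eta\Sigma)(x-x^*)$ and $\sum_k(|x_k^*|\wedge\bar\lambda)^2\le s_*\bar\lambda^2$. Hence

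$$\|x^+-x^*\|_2\le q\|x-x^*\|_2+Ct^4\sqrt{s_*}\,\bar\lambda.$$

The step of order $t$ is followed by $t-1$ further steps, and $\sum_tq^{t-1}t^4\le C$. So the error is at most $C\sqrt{s_*}\,\bar\lambda$ both before and after the last step.

In that last step, let $J=\{k:|y_k|>a\}\cup\{k:|x_k^*|>\bar\lambda\}$. If $|y_k|>a$, then $|x_k^*|>a/2$ or $|y_k-x_k^*|>a/2$. Therefore $|J|\le Cs_*$. Outside $J$, the vector $x_0$ vanishes and $\|x^*_{J^c}\|_1\le s_*\bar\lambda$. Applying Cauchy–Schwarz on $J$, and using $\|x_0\|_1\le\|y\|_2^2/a$, we conclude that

$$\|x_0-x^*\|_2\le C(1\wedge\sqrt{s_*}\,\bar\lambda),\qquad\|x_0-x^*\|_1\le Cs_*\bar\lambda,\qquad\|x_0\|_1\le C/\bar\lambda.\tag{11}$$

*Stage 2.* Write $\hat\Gamma_t((0,\delta_t))=\Sigma\delta_t+\zeta_t$, where $\|\zeta_t\|_\infty\le(\tau_t-\tau_{t-1})/2$. By induction,

$$\|H_t-G(x_t)\|_\infty\le\tau_t/2\qquad(0\le t\le T).\tag{12}$$

With $R_t=S_{\tau_t}(H_t)$, recursion (6) reads

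$$H_t=\big[H_{t-1}-R_{t-1}-\zeta_t\big]+(I_p-\eta\Sigma)R_{t-1}.$$

The bracket belongs to $[-\tau_t,\tau_t]^p$. Since $\|R_t\|_2$ is the distance from $H_t$ to this cube, $\|R_t\|_2\le q\|R_{t-1}\|_2$. Similarly, (12) gives $\|R_0\|_2\le\|G(x_0)\|_2$. Thus

$$\|\delta_t\|_2\le q^{t-1}\|x_0-x^*\|_2.$$

Summing over $t$ and using (11) proves the $l_2$ claim, and shows that $\tau_T\le C\bar\lambda$. By (12),

$$\|G(x_T)\|_\infty\le\tfrac32\tau_T+\|R_T\|_2\le C\bar\lambda.$$

For the $l_1$ claims, let $L_t=(x_t-x^*)^T\Sigma(x_t-x^*)$. The definition of soft thresholding gives $\delta_t^TH_{t-1}=\tau_{t-1}\|\delta_t\|_1+\|\delta_t\|_2^2/\eta$. Together with (12) and $\Sigma\preceq I_p/\eta$, this yields

$$L_{t-1}-L_t=2\delta_t^TG(x_{t-1})-\delta_t^T\Sigma\delta_t\ge\tau_0\|\delta_t\|_1.$$

Hence $\sum_t\|\delta_t\|_1\le L_0/\tau_0\le C(s_*\bar\lambda\wedge\bar\lambda^{-1})$. Combine this with (11). $\square$

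**Proof of Proposition 1**

Put $N=|I_0|$, and write $\|v\|$ for the population $L^2$ norm. Star-shapedness gives $\mathcal G_n(\mathcal B(t))\le t\bar r$ for $t\ge\bar r$, and hence $\mathcal G_N(\mathcal B(t))\le Ct\bar r$. We use two standard results.

First, Theorem 14.1 of Wainwright (2019) concerns a star-shaped class bounded by $b$ whose local Rademacher complexity at radius $t_0$ is at most $t_0^2/b$. It states that, with probability at least $1-c_1e^{-c_2Nt_0^2/b^2}$, every $v$ in the class satisfies

$$\big|\|v\|_{I_0,2}^2-\|v\|^2\big|\le\tfrac12\|v\|^2+\tfrac12t_0^2.\tag{13}$$

We apply it to $\bar{\mathcal F}$ with $t_0=C_0\bar r$ and $C_0\ge1$ large.

Second, Talagrand's comparison inequality (Vershynin, 2018, Section 8.6) applies to a vector $\xi$ with independent centered $\kappa$-sub-Gaussian coordinates. For a symmetric set $\mathcal T$ with Gaussian width $\omega$ and Euclidean radius $\varrho$, it gives $\sup_{x\in\mathcal T}|\xi^Tx|\le C\kappa(\omega+z\varrho)$ with probability at least $1-2e^{-z^2}$.

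Take $\mathcal T$ to be $\mathcal B(2t_0)$ evaluated on $I_0$. Under (13), $\varrho\le3t_0\sqrt N$. Moreover $\mathbb E\omega\le CNt_0^2$. Let $\omega_i$ be the width with observation $i$ deleted. Jensen's inequality and boundedness give $0\le\omega-\omega_i\le2\kappa$. Evaluating the deleted suprema at a near-maximizer of the full one gives $\sum_i(\omega-\omega_i)\le\omega$. The Efron–Stein inequality then yields $\operatorname{Var}\omega\le2\kappa\,\mathbb E\omega$. Since $Nt_0^2\gtrsim\log p$, we have $\omega\le CNt_0^2$ with probability tending to one.

Apply the comparison inequality conditionally on the $Z_i$, with $z^2=2\log p$. With probability tending to one,

$$\max_{0\le k\le p}\ \sup_{v\in\mathcal B(2t_0)}|\mathbb P_{I_0}[\tilde W_kv(Z)]|\le C_1t_0^2.$$

Least squares gives $\|\Delta_k\|_{I_0,2}^2\le2|\mathbb P_{I_0}[\tilde W_k\Delta_k(Z)]|$. If $\|\Delta_k\|_{I_0,2}>t_0$, then $t_0\Delta_k/\|\Delta_k\|_{I_0,2}$ belongs to $\mathcal B(2t_0)$ by (13). It follows that $\|\Delta_k\|_{I_0,2}\le(1\vee2C_1)t_0$ for all $k$.

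Thus the errors lie in $\mathcal V$ once its radius $t_1$ is at least $(1\vee2C_1)t_0$. By (13), $\mathcal V\subseteq\mathcal B(2t_1)$, so $\mathcal G_n(\mathcal V)\le2t_1\bar r$. $\square$

**Proof of Theorem 2**

We use a chi-square bound for sparse mixtures, as in Cai and Guo (2017). The construction is arranged to keep the noise variance equal to one and the functions $f_k$ small.

Take $j=1$, $Z_i\sim\mathcal N(0,I_d)$ with $d=n^4$, and $\mathcal F=\{z\mapsto z\gamma:\|\gamma\|_1\le R\}$. Put $h_n^2=\log n/(8n)$. Bernstein's inequality gives $\mathcal G_n(\mathcal F)\le C_0Rh_n$ for an absolute constant $C_0$. We choose $R=r_n^2/(C_0h_n)$. The observation index is omitted below.

*The construction.* Let $a\in\mathbb R^N$ have exactly $k$ nonzero entries, all equal to $h>0$, with $t=kh^2\le1/8$. Put $v=v_\pm=(1,\pm1,-1,\mp1)^T$. Let the row vectors $U\in\mathbb R^N$ and $V=(B_1,B_2,\xi_1,\xi_2)$ be jointly Gaussian, each standard normal, with $\operatorname{Cov}(U,V)=av^T$. Their joint covariance has eigenvalues in $[1-2^{-1/2},1+2^{-1/2}]$. Set

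$$\omega=\frac t{1-4t},\qquad Y=\sqrt{1+\omega}\,(B_1+\xi_1),\qquad X_1=B_2+\xi_2.$$

Choose disjoint sets $J_1,J_2\subseteq\{2,\dots,p\}$ of size $b$. Let $X_{J_l}$ equal $b^{-1/2}B_l\mathbf 1$ plus an independent standard normal vector on the orthogonal complement of $\mathbf 1$. The vector $U$ will be either $Z$ or the remaining coordinates of $X$. All other variables are independent standard normal. The joint covariance of $(W,Z)$ has eigenvalues between two positive absolute constants, so Assumption 1 holds.

Given $U$, the vector $V$ has precision matrix $(I_4-tvv^T)^{-1}=I_4+\omega vv^T$. The regression of $\xi_1$ on $(B_1,B_2,\xi_2,U)$ therefore has residual variance $1/(1+\omega)$, and its coefficient on $\xi_2$ is $\mp\omega/(1+\omega)$. Since $\xi_2=X_1-B_2$, model (1) holds with standard normal noise and

$$\beta_{01}=\mp\delta,\qquad\delta=\frac{\omega}{\sqrt{1+\omega}}\ge\frac t2.$$

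*Indistinguishability.* Draw the support of $a$ uniformly at random, and let $\bar P_\pm$ be the resulting laws of $n$ observations. Use as reference the law under which $U$ and $V$ are independent, keeping $\omega$ fixed. By Mehler's formula, the likelihood ratio of one pair $(U,V)$ is

$$L_a=\sum_{l\ge0}(2\sqrt t)^l\,\mathsf h_l(Vv/2)\,\mathsf h_l(Ua/\sqrt t),$$

where $\mathsf h_l$ are the orthonormal Hermite polynomials. Hence

$$\mathbb E_0(L_aL_{a'})=(1-4a^Ta')^{-1}\le e^{8a^Ta'}.$$

The overlap of two independent supports is hypergeometric, and its moment generating function is at most that of the corresponding binomial. So each mixture has chi-square divergence from the reference law at most

$$\exp\big(k^2e^{8nh^2}/N\big)-1.\tag{14}$$

When (14) tends to zero, so does the total variation distance between $\bar P_+$ and $\bar P_-$.

*The linear term.* Let $b=1$, and let $U$ consist of the remaining $N=p-3$ coordinates of $X$. Take

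$$h^2=\frac{(1-2\nu)\log p}{16n},\qquad k=(s-3)\wedge\Big\lfloor\frac1{8h^2}\Big\rfloor.$$

All $f_l$ vanish. Apart from $X_1$, the two blocks and the support of $a$, every coordinate of $X$ is independent of all other variables. Thus $\beta_0$ and $\theta$ have at most $k+3\le s$ nonzero entries. Since $k\le p^\nu$, (14) tends to zero. Also $\delta\ge c(1\wedge s\lambda^2)$.

*The nonparametric term.* Let $b=\lfloor(s-1)/2\rfloor\ge s/4$, $U=Z$, $N=d$ and $h=h_n$. Take

$$k=\Big\lfloor\frac{R\sqrt b}{h}\wedge\frac1{8h^2}\Big\rfloor.$$

If $k=0$, then $\sqrt s\,r_n^2\le C\lambda^2$ and the previous case suffices. Suppose $k\ge1$.

The choice of $v_\pm$ gives $f_0=f_1=0$. On $J_1\cup J_2$ we have $f_l(z)=\pm za/\sqrt b$, which belongs to $\mathcal F$ because $kh\le R\sqrt b$. The other $f_l$ vanish. Both $\beta_0$ and $\theta$ are supported on $\{1\}\cup J_1\cup J_2$, a set of size at most $s$. Since $k\le n$ and $e^{8nh^2}=n$, (14) tends to zero. Finally,

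$$\delta\ge c(1\wedge R\sqrt b\,h)\ge c'(1\wedge\sqrt s\,r_n^2).$$

*Conclusion.* For each $n$, use the construction with the larger separation. We obtain mixtures $\bar P_\pm$ over $\mathcal P_n$ whose total variation distance tends to zero, and under which $\beta_{01}=\mp\delta_n$ with $\delta_n\ge c(1\wedge\rho_n)$. Under one of them, any estimator errs by at least $\delta_n$ with probability at least $1/2-o(1)$.

For the term $n^{-1/2}$, take $X\sim\mathcal N(0,I_p)$ independent of $Z$, and $Y=\pm X_1/(4\sqrt n)+\varepsilon$. Pinsker's inequality bounds the total variation distance between the two samples by $1/4$. Under one of them, an error of at least $1/(4\sqrt n)$ has probability at least $3/8$. This proves (i).

The hypotheses of (ii) hold uniformly over $\mathcal P_n$, and hence under both mixtures. As the mixtures merge in total variation, both statistics $T_\pm=\sqrt n(\hat b\pm\delta_n)/\hat\sigma$ converge to $\mathcal N(0,1)$ under $\bar P_+$. They satisfy $T_+\ge T_-$, and $\mathbb E(\arctan T_+-\arctan T_-)\to0$. By tightness,

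$$T_+-T_-=2\sqrt n\,\delta_n/\hat\sigma\to0$$

in probability. Since $\hat\sigma=O_p(1)$, it follows that $\sqrt n\,\delta_n\to0$, and therefore $\sqrt n\rho_n\to0$. $\square$

## References

Bellec, P. C. and Zhang, C.-H. (2022). De-biasing the Lasso with degrees-of-freedom adjustment. *Bernoulli* 28.

Bradic, J., Chernozhukov, V., Newey, W. K. and Zhu, Y. (2025). Minimax semiparametric learning with approximate sparsity. arXiv:1912.12213, revised version.

Bradic, J., Fan, J. and Zhu, Y. (2022). Testability of high-dimensional linear models with nonsparse structures. *Annals of Statistics* 50.

Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Annals of Statistics* 45.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal* 21.

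Daubechies, I., Defrise, M. and De Mol, C. (2004). An iterative thresholding algorithm for linear inverse problems with a sparsity constraint. *Communications on Pure and Applied Mathematics* 57.

Gross, D. (2011). Recovering low-rank matrices from few coefficients in any basis. *IEEE Transactions on Information Theory* 57.

Gu, Y. (2026). Optimal use of a black-box learner in semiparametric estimation. arXiv:2607.21541.

Gu, Y., Yin, Q., Cai, T. and Fan, J. (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.

Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. *Annals of Statistics* 49.

Hu, H. and Simchi-Levi, D. (2026). Sharp structure-agnostic minimax risk for partial linear models. arXiv:2609.07997.

Javanmard, A. and Montanari, A. (2018). Debiasing the Lasso: optimal sample size for Gaussian designs. *Annals of Statistics* 46.

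Nguyen, L. M., Liu, J., Scheinberg, K. and Takáč, M. (2017). SARAH: a novel method for machine learning problems using stochastic recursive gradient. *Proceedings of ICML*.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Wainwright, M. J. (2019). *High-Dimensional Statistics: A Non-Asymptotic Viewpoint*. Cambridge University Press.

Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *Journal of the Royal Statistical Society, Series B* 76.

Zhu, Y., Yu, Z. and Cheng, G. (2017). High dimensional inference in partially linear models. arXiv:1708.02564.
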